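\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[top=3.2cm,bottom=3.0cm,left=2.8cm,right=2.8cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large \bf Stabilisation and Liouville integrability of entwining Yang-Baxter maps over Grassmann algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2.5cm

\begin{abstract}
\noindent
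Adamopoulou and Papamikos constructed a triple of entwining Yang-Baxter maps of nonlinear Schr\"odinger type over the Grassmann algebra of order $n$. In components, these maps form a hierarchy of birational maps in dimension $2^{n+2}$, whose Liouville integrability was left open even for $n=1,2$. We settle this problem for all $n$. The main step is to prove that the hierarchy stabilises: every member with $n\geq 2$ is birationally conjugate to the sixteen-dimensional member times an identity map. These members have exactly $2^{n+2}-4$ or $2^{n+2}-5$ independent rational invariants, and they are Liouville integrable with respect to a rational symplectic form, for odd as well as for even $n$. The dual numbers are exceptional. Two of the three eight-dimensional maps preserve no rational symplectic form, but they are Liouville integrable with respect to a Poisson bracket of rank six. We also find invariant measures for all $n$, correcting a conjectured formula.
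\end{abstract}

\bigskip
\noindent\textbf{Mathematics Subject Classification:} 16T25, 15A75, 37J70

\noindent\textbf{Keywords:} Yang--Baxter maps, Grassmann algebras, Liouville integrability, birational maps, elliptic curves
\vfill
\end{titlepage}

\section{Introduction}

Set-theoretical solutions of the Yang-Baxter (YB) equation were proposed as an object of study by Drinfeld \cite{Drinfeld}, and Veselov \cite{Veselov2003} showed that they are a source of integrable dynamics. The entwining YB equation
\begin{equation}\label{eYB}
\mathcal{S}^{12}_{a,b}\circ \mathcal{R}^{13}_{a,c} \circ \mathcal{T}^{23}_{b,c} = \mathcal{T}^{23}_{b,c}\circ \mathcal{R}^{13}_{a,c} \circ \mathcal{S}^{12}_{a,b}
\end{equation}
allows three different maps. Kouloukas and Papageorgiou \cite{KP2011} solved it by refactorising Lax matrices. Konstantinou-Rizos and Papamikos \cite{KRP2019} applied this method to Darboux matrices of the nonlinear Schr\"odinger (NLS) equation. They obtained three Liouville integrable maps in four dimensions, one of which is the Adler-Yamilov map \cite{AY}. Much less is known about integrability when the variables do not commute. The Grassmann extension of the Adler-Yamilov map was found in \cite{GKRM}, where the construction of a Poisson structure was posed as a problem. Versions over division rings appear in \cite{KRN}. In \cite{AKRP}, a Grassmann extension of the Adler map was shown to be Liouville integrable over the dual numbers.

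Our starting point is the work of Adamopoulou and Papamikos \cite{AP}, who extended the whole NLS triple to the Grassmann algebra $\Gamma(n)$. For each $n$, their maps give three birational maps in $2^{n+2}$ commuting variables. For $n=1,2$ they found Lax matrices, invariants and invariant measures, and they conjectured a formula for the measure in general. The Poisson structure, and with it Liouville integrability, remained open. To our knowledge it has not since been established for any $n\geq1$.

In this paper we treat all $n$ at once (Theorem \ref{main}). We show that the hierarchy contains no new dynamics beyond $n=2$: all further variables can be replaced birationally by invariants. This determines the exact number of independent invariants. It also gives symplectic Liouville integrability for odd $n\geq3$, where the top coefficient in $\Gamma(n)$ is odd and does not provide a symplectic form. For $n=1$ we prove that two of the three maps have no invariant rational symplectic form, and we construct a degenerate Poisson bracket for which they are integrable.

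The proofs rest on difference equations over an elliptic curve. The closest earlier results concern one commuting nilpotent variable. Hone \cite{Hone} solved the Somos-4 recurrence over the dual numbers in Weierstrass functions, and Harrow and Hone \cite{HH} proved Liouville integrability of the corresponding extension of the QRT map of Somos-5. We sum polar parts along orbits, as in \cite{DHRS}. The two further obstructions to summability on an elliptic curve, which lead to our variables $t$ and $z$, are studied in \cite{AB}. Compatible differential and difference equations are exploited in \cite{SS}. Lemma \ref{forms} is a computation in the spirit of Manin's map \cite{Manin}, and the stabilisation was suggested by the structure theory of anti-affine groups \cite{Brion}. We prove all the statements of this kind that we need.

The paper is organised as follows. Section \ref{sec:prelim} fixes the notation and recalls the maps. In Section \ref{sec:maps} we state the main theorem, simplify the maps and describe the elliptic curve behind them. Sections \ref{sec:n1}, \ref{sec:n2} and \ref{sec:n} deal with $\Gamma(1)$, $\Gamma(2)$ and $\Gamma(n)$, respectively, and Section \ref{sec:concl} contains concluding remarks. Three lemmas are proved in the appendices.

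\section{Preliminaries}\label{sec:prelim}

\subsection{Grassmann algebras}

Let $\F$ be a field of characteristic zero. The algebra $\Gamma(n)=\Gamma(n)_0\oplus\Gamma(n)_1$ is generated over $\F$ by anticommuting elements $\theta_1,\dots,\theta_n$. We write its elements as $x=\sum_I x^{(I)}\theta_I$, where $I\subseteq\{1,\dots,n\}$ and $\theta_I$ is the ordered product of the $\theta_i$ with $i\in I$. The coefficient of $1$ is called the \emph{body} and is denoted by $x^{(0)}$. Rational functions are evaluated on $\Gamma(n)$ by their finite Taylor expansion about the body. Differentials are taken componentwise, $dx=\sum_I \theta_I\,dx^{(I)}$.

For even $n$ we denote by $\int x$ the coefficient of $\theta_1\cdots\theta_n$ (the Berezin integral). The pairing $\int xx'$ is then non-degenerate on both $\Gamma(n)_0$ and $\Gamma(n)_1$.

\subsection{The hierarchy of entwining Yang-Baxter maps}

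The maps of \cite{AP} act on four even variables $x_1,x_2,y_1,y_2$ and four odd variables $\chi_1,\chi_2,\psi_1,\psi_2$. We write $\sigma$ for the pull-back by the map under consideration, and we put
$$
Z=\begin{pmatrix}x_1\\y_1\end{pmatrix},\quad \bar Z=(x_2,y_2),\quad
V=\begin{pmatrix}\chi_1\\ \psi_1\end{pmatrix},\quad W=(\chi_2,\psi_2),\quad
g=\begin{pmatrix}-w&1\\1&0\end{pmatrix}.
$$
Map $\mathcal R_{a,b}$, with $a\neq b$, is
\begin{equation}\label{R}
\sigma Z=gZ,\quad \sigma\bar Z=\bar Zg^{-1},\quad \sigma V=gV,\quad \sigma W=Wg^{-1},\qquad w=\frac{a-b}{1+x_1y_2+\chi_1\psi_2}.
\end{equation}
Map $\mathcal S_{a,b}$, with $b\neq0$, has $w=y_1/x_1$ and is
\begin{equation}\label{S}
\begin{gathered}
\sigma x_1=\frac{y_1}{b}\bigl(w(1+\chi_1\psi_2)+y_2-a-\psi_1\psi_2\bigr),\qquad \sigma x_2=\frac{b}{y_1},\qquad \sigma y_1=x_1,\\
\sigma y_2=a+x_1x_2+\chi_1\chi_2-w,\qquad \sigma V=gV,\qquad \sigma W=Wg^{-1}.
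\end{gathered}
\end{equation}
The third map is $\mathcal T_{a,b}=\pi\circ\mathcal S_{b,a}^{-1}\circ\pi$, with $a\neq 0$, where $\pi$ exchanges $(x_i,\chi_i)$ and $(y_i,\psi_i)$. These maps are birational and satisfy \eqref{eYB} \cite{AP}.

Taking components in $\Gamma(n)$, $n\geq1$, we obtain birational maps $R_n,S_n,T_n$ of $\F^{2^{n+2}}$. We denote by $K_n$ the field of rational functions of these components, and by $K_0$ the field generated by the four bodies. The inclusions $K_0\subset K_1\subset K_2\subset\cdots$ commute with $\sigma$.

\subsection{Liouville integrability}

An \emph{invariant} is a rational function fixed by $\sigma$, and an \emph{anti-invariant} is one that changes sign. The \emph{number of independent invariants} is the transcendence degree over $\F$ of the field of invariants. Following \cite{Veselov1991,AKRP}, a birational map of $\F^d$ is \emph{Liouville integrable} if it preserves a rational Poisson bracket of rank $2r$ and has $d-r$ independent invariants in involution, $d-2r$ of which are Casimir functions. If $2r=d$, we call the map \emph{symplectically Liouville integrable}.

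\section{Grassmann entwining YB maps}\label{sec:maps}

Our main result holds for all values of the parameters allowed above.

\begin{theorem}\label{main}
Let $\Phi$ be any of $R,S,T$.
\begin{enumerate}
\item[(i)] For every $n\geq2$, map $\Phi_n$ is birationally conjugate over $\F$ to $\Phi_2\times id$ acting on $\F^{16}\times\F^{2^{n+2}-16}$.
\item[(ii)] The number of independent invariants is $6$ for $R_1$ and $5$ for $S_1,T_1$. For $n\geq2$ it is $2^{n+2}-4$ for $R_n$ and $2^{n+2}-5$ for $S_n,T_n$.
\item[(iii)] Every $\Phi_n$ is Liouville integrable. It is symplectically Liouville integrable unless it is $S_1$ or $T_1$, and these two maps preserve no non-degenerate rational $2$-form.
\item[(iv)] Map $R_n$ is volume preserving. Map $S_n$ preserves the measure with density $(y_1^{(0)})^{-j}$, and $T_n$ the one with density $(x_1^{(0)})^{-j}$, if and only if $j=2^{n-1}$.
\end{enumerate}
\end{theorem}

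The statements for $T_n$ follow from those for $S_n$ by inversion and conjugation with $\pi$, so we consider only $R_n$ and $S_n$.

\begin{remark}
The exponent conjectured in \cite{AP} is $j=n$. By (iv), it is correct only for $n=1,2$. By (ii), $\Phi_2$ is not conjugate to $\Phi_1\times id$, so the bound $n\geq2$ in (i) is sharp.
\end{remark}

\subsection{The map $\mathcal S$}

We put $c=b$ and $\rho=VW$, and we use the even coordinates $y_1$ and
$$
f=\frac cw,\qquad s=x_1x_2,\qquad \gamma=x_1x_2+y_2-\psi_1\psi_2-a.
$$
Then \eqref{S} becomes
\begin{equation}\label{Snew}
\sigma\gamma=\gamma,\qquad \sigma s=\gamma-s+w(1+\rho_{12}),\qquad \sigma f=w\,\sigma s,\qquad \sigma y_1=y_1/w,
\end{equation}
together with $\sigma V=gV$ and $\sigma W=Wg^{-1}$. Using $\sigma\rho=g\rho g^{-1}$, one checks that
\begin{equation}\label{H}
H=f+ws+(s+\rho_{11})(\gamma-s+\rho_{22})+\rho_{12}+\rho_{21}
\end{equation}
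is an invariant. In the notation of \cite{AP}, $\gamma=\mathcal J_1-\mathcal J_2-a$ and $H=\mathcal J_4-a(\mathcal J_1+a)+a^2$. We define a derivation $D$ of $K_n$ by the components of
\begin{equation}\label{D}
\begin{gathered}
D\gamma=0,\quad Dy_1=(s+\rho_{11})y_1,\quad Df=f(\gamma+w-2s+\rho_{22}-\rho_{11}),\quad Ds=ws-f,\\
DV=\cA V,\quad DW=-W\cA,\qquad \cA=\begin{pmatrix}\gamma-s+\rho_{22}&1\\1&s+\rho_{11}\end{pmatrix}.
\end{gathered}
\end{equation}

\begin{proposition}\label{propS}
The one-form $\Theta=\gamma\, d\log y_1+s\,d\log f+(d\chi_1)\chi_2+(d\psi_1)\psi_2$ satisfies $\sigma\Theta-\Theta=d(w+\sigma s)$. For even $n$, the form $\Omega_n=d\int\Theta$ is an invariant symplectic form of $S_n$, and $D$ is the Hamiltonian vector field of $\int H$. For every $n$ we have $D\sigma=\sigma D$ and $DH=0$.
\end{proposition}

\begin{proof}
By \eqref{Snew}, the first two terms of $\Theta$ change by
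$$
(s+\sigma s-\gamma)\,d\log w+d\sigma s=(1+\rho_{12})\,dw+d\sigma s.
$$
The last two change by $\tr(g^{-1}dg\,\rho)=-\rho_{12}\,dw$. This proves the first claim. For even $n$, the Berezin pairing shows that $\Omega_n$ is non-degenerate. Differentiating \eqref{H} gives
$$
dH=d\gamma\, D\log y_1+ds\, D\log f-Ds\;d\log f+\tr(DV\,dW-dV\,DW).
$$
These are Hamilton's equations for $\int H$, and evaluating the identity on $D$ gives $DH=0$. Since $S_n$ preserves $\Omega_n$ and $\int H$, it commutes with $D$. For odd $n$ we restrict from $K_{n+1}$ to $K_n$.
\end{proof}

\subsection{The map $\mathcal R$}

Let $\mathtt R$ be the Adler-Yamilov map, that is, \eqref{R} with $V=W=0$. The odd variables of $\mathcal R$ can be decoupled from it.

\begin{proposition}\label{propR}
Map $\mathcal R$ is birationally conjugate, by formulas that do not depend on $n$, to the product of $\mathtt R$ on $\Gamma(n)_0^4$ and the involution $(\alpha_1,\alpha_2,\beta_1,\beta_2)\mapsto(-\alpha_1,-\alpha_2,\beta_1,\beta_2)$ on $\Gamma(n)_1^4$.
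\end{proposition}

\begin{proof}
The vectors $Z^\perp=(y_2,-x_2)^T$ and $\bar Z^\perp=(y_1,-x_1)$ satisfy $\sigma Z^\perp=-gZ^\perp$ and $\sigma\bar Z^\perp=-\bar Z^\perp g^{-1}$. Where $\bar ZZ$ is invertible, we can write uniquely
$$
V=\beta_1Z+\alpha_1Z^\perp,\qquad W=\beta_2\bar Z+\alpha_2\bar Z^\perp,
$$
and then $\sigma\beta_i=\beta_i$ and $\sigma\alpha_i=-\alpha_i$. Put
$$
Z'=Z+\alpha_1\beta_2Z^\perp,\qquad \bar Z'=(1+\beta_1\beta_2)(1-\alpha_1\alpha_2)\bar Z+\beta_1\alpha_2\bar Z^\perp .
$$
This change of $(Z,\bar Z)$ is linear and unipotent, hence invertible. We have $\sigma Z'=gZ'$ and $\sigma\bar Z'=\bar Z'g^{-1}$. Finally,
$$
x_1'y_2'=(1+\beta_1\beta_2-\alpha_1\alpha_2)x_1y_2-\beta_1\alpha_2x_1^2+\alpha_1\beta_2y_2^2=x_1y_2+\chi_1\psi_2 .
$$
Thus $w=(a-b)/(1+x_1'y_2')$, and $(Z',\bar Z')$ evolves by $\mathtt R$.
\end{proof}

From now on we use these variables for $R_n$ and omit the primes. For $\mathtt R$ we put $c=a-b$, $\varrho=Z\bar Z$ and
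\begin{equation}\label{AYvars}
f=1+\varrho_{12},\qquad s=\frac{f(1+\varrho_{21})}{c},\qquad \gamma=2s-c-\varrho_{11}+\varrho_{22},\qquad \nu=\tr\varrho .
\end{equation}
From $\sigma\varrho=g\varrho g^{-1}$ and $w=c/f$ we find that $\nu$ is an invariant, and that $\gamma,s,f$ obey \eqref{Snew} with $\rho=0$. We define $H$ by \eqref{H} with $\rho=0$. The one-form $\Theta'=x_2dx_1+y_2dy_1$ changes by the closed form $-\varrho_{12}\,dw$, so $d\Theta'$ is invariant. The Hamiltonian $\nu$ generates the scaling $(Z,\bar Z)\mapsto(\epsilon Z,\epsilon^{-1}\bar Z)$, which fixes $\gamma$. Thus $\nu$ and $\gamma$ are in involution, which recovers the known integrability of $\mathtt R$.

\begin{proof}[Proof of Theorem \ref{main}(iv)]
We order the original components by the cardinality of $I$. The Jacobian matrix is then block triangular. Its diagonal contains $2^{n-1}$ copies of the Jacobian matrix of the map on bodies. It also contains $2^{n-1}$ copies of the body of $g\oplus (g^{-1})^T$, which has determinant $1$. For $R_n$, the map on bodies preserves $d\Theta'$, so the Jacobian determinant is $1$. For $S_n$, it preserves the square of $d\Theta^{(0)}$, which is a multiple of $y_1^{-1}dx_1\wedge dx_2\wedge dy_1\wedge dy_2$. The Jacobian determinant of $S_n$ is therefore $(\sigma y_1^{(0)}/y_1^{(0)})^{2^{n-1}}$, and $\sigma y_1^{(0)}/y_1^{(0)}$ is not constant.
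\end{proof}

\subsection{The elliptic curve}\label{sec:curve}

In this subsection all letters denote bodies, so $\rho=0$. Both maps induce the same map on $(\gamma,f,s)$. Put
$$
A=\gamma^2-4H,\qquad B=2c\gamma,\qquad Y=f(\gamma+w-2s).
$$
Then $(f,Y)$ lies on the elliptic curve
$$
E:\quad Y^2=P(f):=4f^3+Af^2+Bf+c^2,
$$
and we have
\begin{equation}\label{body}
s=\frac{\gamma f+c-Y}{2f},\qquad \sigma s=\frac{\gamma f+c+Y}{2f},\qquad Df=Y,\qquad D\sigma s=f-\sigma f.
\end{equation}
Let $k_0$ be an algebraic closure of $\F(A,B)$ and let $L=k_0(E)$. Choose $\nu\in k_0$ with $\nu^2=P(1)$. We denote the point at infinity by $O$, and we put $p_\pm=(0,\mp c)$ and $q=(1,\nu)$.

\begin{lemma}\label{points}
On $L$, the automorphism $\sigma$ is the pull-back by the translation $\tau$ by $p_+$, so that $\tau p_-=O$ and $\tau O=p_+$. The points $p_+$ and $q$ are linearly independent over $\mathbb Z$.
\end{lemma}

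\begin{proof}
Since $\sigma$ preserves the regular vector field $D$ on $E$, it comes from a translation. The function $\sigma f=c\,\sigma s/f$ has a pole at $p_-$, so this translation is by $-p_-=p_+$.

The tangent $Y=\gamma f+c$ at $p_-$ meets $E$ again where $f=H$. Hence $p_+$ does not have order three, but its reduction along $H=0$ does. Similarly, $q$ does not have order two, but its reduction along $\nu=0$ does. Both reduced curves are smooth. In residue characteristic zero, good reduction is injective on torsion points \cite[Prop.~VII.3.1]{Silverman}, so neither point is torsion. An automorphism of $k_0$ over $\F(A,B)$ with $\nu\mapsto-\nu$ fixes $p_+$ and sends $q$ to $-q$. A relation $ip_++jq=0$ therefore gives $2ip_+=2jq=0$, and so $i=j=0$.
\end{proof}

Next we diagonalise the linear system $\sigma V=gV$. The matrix
$$
\cK=\begin{pmatrix}r&f-1\\ ws-1&-r\end{pmatrix},\qquad r=s-\frac{\gamma+c}2,
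$$
has determinant $-P(1)/4$, and direct multiplication gives
\begin{equation}\label{Lax}
\sigma(\cK)g=g\cK,\qquad D\cK=[\cA,\cK],\qquad Dg=\sigma(\cA)g-g\cA .
\end{equation}
Let $v_+=\bigl(1,(\nu/2-r)/(f-1)\bigr)^T$ be the eigenvector of $\cK$ with eigenvalue $\nu/2$. By \eqref{Lax}, $gv_+=m\,\sigma v_+$ and $\cA v_+-Dv_+=\ell v_+$. The first components of these equations give
\begin{equation}\label{ml}
m=\frac{\nu f-c(f-1)+Y}{2f(f-1)},\qquad \ell=\frac\gamma2+\frac{Y+\nu}{2(f-1)},
\end{equation}
and the second component of the first equation gives $m\,\sigma m=1-m\,\sigma w$. The last identity in \eqref{Lax} implies $Dm/m=\sigma\ell-\ell$. Hence $\sigma$ and $D$ extend to commuting operators on $L(y,e)$ by
$$
\sigma y=y/w,\qquad Dy=sy,\qquad \sigma e=me,\qquad De=\ell e .
$$

For $\mathcal S$ we have $K_0=C(E)(y)$, with $C=\F(A,B)$ and $y=y_1$. For $\mathtt R$, \eqref{AYvars} gives $\cK=\varrho-\frac\nu2 \mathrm{Id}$. The two meanings of $\nu$ therefore agree, and $Z=x_1v_+$. In this case $K_0=C(E)(e)$, with $C=\F(\gamma,\nu)$ and $e=x_1$. So $D$ is a rational vector field commuting with $\mathtt R$. We extend it to $\Gamma(n)_0^4$ by the same formulas, and we let it annihilate the $\alpha_i$ and $\beta_i$. In both cases we put $\bar K_n=k_0\otimes_CK_n$. This is a purely transcendental extension of $L$, and $\bar K_n^\sigma=k_0\otimes_CK_n^\sigma$.

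We shall use the one-forms (differentials are over $\F$)
$$
\omega_0=\frac{df}{Y},\qquad \omega_1=d\log y-s\,\omega_0,\qquad \omega_2=d\log e-\ell\,\omega_0 .
$$
The forms $s\omega_0$ and $\ell\omega_0$ on $E$ have simple poles, with residue divisors $O-p_+$ and $q-O$, respectively. Modulo $dA$ and $dB$, the $\omega_i$ are dual to the commuting invariant vector fields $D$, $y\partial_y$, $e\partial_e$. Hence
\begin{equation}\label{cocycle}
\sigma\omega_i-\omega_i=G_i^A\,dA+G_i^B\,dB,\qquad G_i^A,G_i^B\in L,
\end{equation}
and the Lie derivatives of the $\omega_i$ along $D$ also lie in $L\,dA+L\,dB$. The next lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{forms}
Let $\mu_0,\mu_1,\mu_2\in k_0$, and put $G^A=\sum\mu_iG_i^A$ and $G^B=\sum\mu_iG_i^B$. All the $\mu_i$ vanish in each of the following cases:
\begin{enumerate}
\item[(a)] both $G^A$ and $G^B$ lie in $(\sigma-1)L$;
\item[(b)] $\mu_1\mu_2=0$ and $G^B$ lies in $(\sigma-1)L$.
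\end{enumerate}
\end{lemma}

We call a field $k\supseteq k_0$ \emph{admissible} if it carries a $k_0$-linear automorphism $\sigma$ with $\sigma^2=id$, and a $k_0$-linear derivation $D$ commuting with $\sigma$. For such a field we consider the rings
$$
\cB^0(k)=(L\otimes_{k_0}k)[e,e^{-1}],\qquad \cB(k)=\cB^0(k)[t,z],
$$
where $t,z$ are indeterminates with
\begin{equation}\label{tz}
\sigma t=t+1,\qquad \sigma z=z+\sigma s,\qquad Dt\in k^\sigma,\qquad Dz+f\in k^\sigma .
\end{equation}
By \eqref{body}, $\sigma$ and $D$ commute on $\cB(k)$. The next two lemmas are proved in Appendices \ref{appB} and \ref{appC}.

\begin{lemma}\label{ring}
Let $k$ be admissible and $\cB=\cB(k)$.
\begin{enumerate}
\item[(a)] $\cB^\sigma=k^\sigma$.
\item[(b)] If $G\in\cB$ and $DG\in(\sigma-1)\cB$, then $G=(\sigma-1)F$ for some $F\in\cB$.
\item[(c)] If in addition $G\in\cB^0(k)$, then $F\in\cB^0(k)+k^\sigma t+k^\sigma z$.
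\end{enumerate}
\end{lemma}

\begin{lemma}\label{field}
Let $k$ be admissible and $N=k(E)(y,e)$.
\begin{enumerate}
\item[(a)] Lemma \ref{forms} remains true for $\mu_i\in k^\sigma$, with $(\sigma-1)N$ in place of $(\sigma-1)L$.
\item[(b)] $N(t,z)^\sigma=k^\sigma$.
\end{enumerate}
\end{lemma}

\section{The Grassmann algebra $\Gamma(1)$}\label{sec:n1}

By Proposition \ref{propR}, $R_1$ is conjugate to $\mathtt R\times\mathrm{diag}(-1,-1,1,1)$. It preserves the form $d\Theta'+d\alpha_1\wedge d\alpha_2+d\beta_1\wedge d\beta_2$, and the invariants $\gamma,\nu,\alpha_1^2,\beta_1$ are independent and in involution. Moreover, $\bar K_1=k(E)(e)$ with $k=k_0(\alpha_1,\alpha_2,\beta_1,\beta_2)$. By Lemma \ref{field}(b), there are exactly six independent invariants.

For $S_1$, the entries of $V$ and $W$ are replaced by their commuting coefficients, and $\rho=0$ in \eqref{Snew}--\eqref{D}. Let $v_-$ be the eigenvector of $\cK$ with eigenvalue $-\nu/2$ and $\det(v_+,v_-)=1$. Write $V=e_+v_++e_-v_-$ and $\bar e_\pm=Wv_\pm$. Since $\det g=-1$ and $\tr\cA=\gamma$, we have
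\begin{equation}\label{modes}
\sigma e_+=me_+,\qquad \sigma e_-=-m^{-1}e_-,\qquad De_+=\ell e_+,\qquad De_-=(\gamma-\ell)e_-,
\end{equation}
and $\bar e_\pm$ transforms like $1/e_\pm$. Thus $N_\pm=e_\pm\bar e_\pm$ are invariants, $\varepsilon=e_+e_-$ is an anti-invariant, and
\begin{equation}\label{K1}
\bar K_1=k(E)(y,e),\qquad k=k_0(N_+,N_-,\varepsilon),\qquad e=e_+ .
\end{equation}

We define six vector fields on $\F^8$. Let $X_1$ be $D$ with $\cA$ replaced by the traceless matrix $\cA-\frac\gamma2\mathrm{Id}$, and let $X_2=y_1\partial_{y_1}$. The remaining four fix the even variables and act by
$$
\begin{array}{c|cccc}
 &X_3&X_4&X_5&X_6\\ \hline
V&\cK V&V&0&0\\
W&-W\cK&0&W&W\cK
\end{array}
$$
By \eqref{Lax}, the six fields commute with each other and with $\sigma$. They are linearly independent at a generic point, because $X_1,X_2$ are independent on the even variables, and $(V,\cK V)$ and $(W,W\cK)$ are bases.

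\begin{theorem}\label{thm1}
Map $S_1$ has exactly five independent invariants, for instance
\begin{equation}\label{five}
\gamma,\qquad H,\qquad WV,\qquad W\cK V,\qquad \det(V,\cK V)^2 .
\end{equation}
It is Liouville integrable with respect to the rank six Poisson tensor
$$
\Pi=X_1\wedge X_4+X_2\wedge X_5+X_3\wedge X_6,
$$
and it preserves no non-degenerate rational $2$-form.
\end{theorem}

\begin{proof}
The last three functions in \eqref{five} equal $N_++N_-$, $\frac\nu2(N_+-N_-)$ and $\nu^2\varepsilon^2$. So the five functions are independent invariants, and by \eqref{K1} and Lemma \ref{field}(b) there are no more. The tensor $\Pi$ is built from independent commuting invariant fields, so it is an invariant Poisson tensor of rank six. The fields $X_1,X_2,X_3$ annihilate all the functions \eqref{five}, which are therefore in involution. The functions $\gamma$ and $H$ are Casimirs.

Now let $\vartheta$ be an invariant rational one-form. We expand it over $\bar K_1$ in the basis
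$$
\omega_0,\ \omega_1,\ \omega_2,\ dA,\ dB,\ dN_+,\ dN_-,\ d\log\varepsilon,
$$
whose last five elements are invariant. Let $\mu_0,\mu_1,\mu_2,F^A,F^B$ be the first five coefficients. By \eqref{cocycle}, the $\mu_i$ are invariants, so they lie in $k^\sigma$. Also by \eqref{cocycle}, $\sum\mu_iG_i^A=F^A-\sigma F^A$ and $\sum\mu_iG_i^B=F^B-\sigma F^B$. Lemma \ref{field}(a) gives $\mu_i=0$. Hence the invariant one-forms span a space of dimension five. A non-degenerate invariant $2$-form, contracted with $X_1,\dots,X_6$, would give six linearly independent invariant one-forms. This is impossible.
\end{proof}

\begin{remark}
Four invariants of $S_1$ are listed in \cite{AP}. Since no invariant bracket has rank eight, a fifth is needed for Liouville integrability. The last function in \eqref{five} provides it.
\end{remark}

\section{The Grassmann algebra $\Gamma(2)$}\label{sec:n2}

For $S_2$, let $U$ be the matrix with columns $V^{(1)},V^{(2)}$, and let $\bar U$ be the matrix with rows $W^{(2)},-W^{(1)}$. Then $\rho^{(12)}=U\bar U$, and the odd variables contribute $\tr(dU\,\bar U)$ to $\int\Theta$. Here and below, $g$, $\cA$ and $\cK$ denote bodies. We have
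\begin{equation}\label{U}
\sigma U=gU,\qquad \sigma\bar U=\bar Ug^{-1},\qquad DU=\cA U,\qquad D\bar U=-\bar U\cA .
\end{equation}
Hence $Q=\bar UU$ and $J=\tr(\cK U\bar U)$ are invariants.

\begin{theorem}\label{thm2}
Maps $R_2$ and $S_2$ are symplectically Liouville integrable. For $S_2$, the invariants
\begin{equation}\label{eight}
\gamma^{(0)},\quad H^{(0)},\quad \gamma^{(12)},\quad H^{(12)},\quad \tr Q,\quad \det Q,\quad Q_{11},\quad J
\end{equation}
are independent and in involution with respect to $\Omega_2$.
\end{theorem}

\begin{proof}
We go through the Hamiltonian vector fields. Those of $\gamma^{(0)}$ and $\gamma^{(12)}$ move only $y_1$, which does not occur in \eqref{eight}. The entries of $Q$ generate the action $(U,\bar U)\mapsto(UM,M^{-1}\bar U)$ of $GL_2$. This action fixes $U\bar U$, and hence it fixes every function in \eqref{eight} except $Q_{11}$. The field of $H^{(12)}$ is $D$. It annihilates $H^{(0)}$, and it annihilates $J$ by \eqref{Lax} and \eqref{U}. The field of $H^{(0)}$ moves only the $(12)$-components of the even variables, which do not occur in $J$. This covers all pairs.

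The first two functions are independent functions of the bodies. For fixed bodies, $\tr Q$, $\det Q$ and $J$ are independent functions of $U\bar U$, since $\cK$ is not scalar, while $Q_{11}$ is not a function of $U\bar U$. Finally, $\gamma^{(12)}$ and $H^{(12)}$ are independent in the $(12)$-components. So the eight functions are independent.

For $R_2$ we use Proposition \ref{propR} and the invariant symplectic form
$$
d\textstyle\int\Theta'+\sum_{i=1}^2\bigl(d\alpha_1^{(i)}\wedge d\alpha_2^{(i)}+d\beta_1^{(i)}\wedge d\beta_2^{(i)}\bigr).
$$
For a rational function $F$ of the even variables, the Hamiltonian fields of $F^{(12)}$ and $F^{(0)}$ are the extension to $\Gamma(2)_0$ of the Hamiltonian field of $F$, and $\theta_1\theta_2$ times this extension. So the four components of $\gamma$ and $\nu$ are in involution. The four invariants $(\alpha_1^{(i)})^2$ and $\beta_1^{(i)}$ complete the set.
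\end{proof}

To describe $\bar K_2$ we introduce coordinates which will serve for all $n$. For $S_n$ and a non-empty set $I$, the \emph{layer} $I$ consists of the $I$-components of $V,W$ if $|I|$ is odd, and of $\gamma,f,s,\log(y_1/y_1^{(0)})$ if $|I|$ is even. For $R_n$ we use only even layers, consisting of the $I$-components of $\varrho_{11},\varrho_{12},\varrho_{22},\log(x_1/x_1^{(0)})$, and we keep the $\alpha_i,\beta_i$ apart.

We use dots for polynomials over $L$ in the layers $I'\subsetneq I$. By Taylor's formula, $\sigma$ and $D$ act on the layer $I$ by their linearisations at the body, plus dots. The coefficients lie in $L$ because both operators commute with the scaling of $y_1$, respectively $x_1$. For an odd layer this gives
\begin{equation}\label{odd}
\begin{aligned}
\sigma V^{(I)}&=gV^{(I)}+\cdots,& DV^{(I)}&=\cA V^{(I)}+\cdots,\\
\sigma W^{(I)}&=W^{(I)}g^{-1}+\cdots,& DW^{(I)}&=-W^{(I)}\cA+\cdots.
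\end{aligned}
\end{equation}
An even layer is a tangent vector to the space of bodies. Let $\xi^{(I)}$ be the column of values on this vector of $(\omega_0,\omega_1)$ for $S_n$, and of $(\omega_0,\omega_2)$ for $R_n$. Let $A^{(I)},B^{(I)}$ be the components of $\gamma^2-4H$ and $2c\gamma$. They are invariants, they are annihilated by $D$, and up to dots they are the values of $dA,dB$ on the same vector. So $A^{(I)},B^{(I)},\xi^{(I)}$ are affine coordinates on the layer. By \eqref{cocycle} and the sentence following it,
\begin{equation}\label{even}
\begin{aligned}
\sigma\xi^{(I)}&=\xi^{(I)}+\mathbf G^AA^{(I)}+\mathbf G^BB^{(I)}+\cdots,\\
D\xi^{(I)}&=\tilde{\mathbf G}^AA^{(I)}+\tilde{\mathbf G}^BB^{(I)}+\cdots,
\end{aligned}
\end{equation}
where $\mathbf G^A,\mathbf G^B$ are the columns of the corresponding $G_i^A,G_i^B$, and $\tilde{\mathbf G}^A,\tilde{\mathbf G}^B\in L^2$.

For $S_2$, both layers $\{1\}$ and $\{2\}$ obey \eqref{modes}. We put $e=e_+^{(1)}$ and let $k_2$ be generated over $k_0$ by $A^{(12)}$, $B^{(12)}$ and the seven functions
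$$
e_+^{(2)}/e,\qquad e\,e_-^{(i)},\qquad e\,\bar e_+^{(i)},\qquad \bar e_-^{(i)}/e,\qquad i=1,2.
$$
Each of the seven is an invariant or an anti-invariant, and $D$ multiplies it by $0$ or $\pm\gamma^{(0)}$. For $R_2$, we let $k_2$ be generated over $k_0$ by $A^{(12)}$, $B^{(12)}$ and the eight components of the $\alpha_i,\beta_i$. In both cases $k_2$ is admissible.

\begin{proposition}\label{K2}
There are $t,z\in\bar K_2$ satisfying \eqref{tz} such that $\bar K_2=k_2(E)(y,e,t,z)$ for $S_2$, and $\bar K_2=k_2(E)(e,t,z)$ for $R_2$. The listed generators are algebraically independent over $k_2(E)$, and all layers of $K_2$ have entries in $\cB(k_2)$.
\end{proposition}

\begin{proof}
The odd layers have entries in $\cB^0(k_2)$. So \eqref{even} for $\xi=\xi^{(12)}$ reads $\sigma\xi=\xi+\mathbf G$ and $D\xi=\tilde{\mathbf G}$, where $\mathbf G,\tilde{\mathbf G}$ have entries in $\cB^0(k_2)$. From $D\sigma=\sigma D$ we get $D\mathbf G=(\sigma-1)\tilde{\mathbf G}$. This relation holds separately for the coefficient of $A^{(12)}$, the coefficient of $B^{(12)}$ and the remaining term. We apply Lemma \ref{ring}(c) to each of them, with auxiliary indeterminates $t,z$, and obtain
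$$
\mathbf G=(\sigma-1)\mathbf F+M\begin{pmatrix}1\\ \sigma s\end{pmatrix},\qquad M=M^AA^{(12)}+M^BB^{(12)}+M'.
$$
Here $\mathbf F$ has entries in $\cB^0(k_2)$, the matrices $M^A,M^B$ have entries in $k_0$, and $M'$ has entries in $k_2^\sigma$ that do not involve $A^{(12)},B^{(12)}$.

If $M^B$ were singular, a non-trivial $k_0$-linear combination of the entries of $\mathbf G^B$ would lie in $(\sigma-1)L[e,e^{-1}]$. Taking the coefficient of $e^0$, it would lie in $(\sigma-1)L$, contrary to Lemma \ref{forms}(b). So $\det M^B\neq0$. Since this is the coefficient of $(B^{(12)})^2$ in $\det M$, the matrix $M$ is invertible.

We now define $(t,z)^T=M^{-1}(\xi-\mathbf F)$. This is an invertible affine change of $\xi$, which gives the claims about generators and layers. By construction, $\sigma t=t+1$ and $\sigma z=z+\sigma s$. The elements $Dt$ and $Dz+f$ lie in $\cB(k_2)$, and they are invariant by \eqref{body}. So they lie in $k_2^\sigma$ by Lemma \ref{ring}(a), which involves only $\sigma$.
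\end{proof}

\begin{remark}
Over $\mathbb C$, $f$ is the Weierstrass $\wp$-function up to a constant. Then $t$ plays the role of the discrete time, and $z$ that of the Weierstrass $\zeta$-function. The next section shows that higher orders require no other functions.
\end{remark}

\section{The Grassmann algebra $\Gamma(n)$}\label{sec:n}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We adjoin to $K_2$ the layers $I\not\subseteq\{1,2\}$ one at a time, in order of increasing cardinality. Let $K$ be the field reached at some stage, and let $\bar K=k_0\otimes_CK$. We prove the following by induction.
\begin{quote}
There is an admissible field $k$, generated over $k_2$ by invariants, such that $\bar K=k(E)(y,e,t,z)$, and all layers of $K$ have entries in $\cB(k)$.
\end{quote}
For $R_n$ the generator $y$ is omitted. Proposition \ref{K2} starts the induction.

Let $I$ be the next layer. If $|I|$ is even, we first adjoin $A^{(I)},B^{(I)}$ to $k$, and we let $\xi$ run over the two entries of $\xi^{(I)}$. If $|I|$ is odd, we note that $\det U=e_+^{(1)}e_-^{(2)}-e_+^{(2)}e_-^{(1)}$ is a non-zero element of $k_2$, so $U$ is invertible over $\cB(k)$. In this case we let $\xi$ run over the four entries of $U^{-1}V^{(I)}$ and $W^{(I)}U$. By \eqref{U}, \eqref{odd}, \eqref{even} and the induction hypothesis, each $\xi$ satisfies
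$$
\sigma\xi=\xi+G,\qquad D\xi=\tilde G,\qquad G,\tilde G\in\cB(k).
$$
Since $D\sigma=\sigma D$, we have $DG=(\sigma-1)\tilde G$. Lemma \ref{ring}(b) gives $F\in\cB(k)$ with $G=(\sigma-1)F$, so $\kappa=\xi-F$ is an invariant. Its derivative $D\kappa=\tilde G-DF$ is an invariant element of $\cB(k)$, and it lies in $k$ by Lemma \ref{ring}(a). Adjoining the new elements $\kappa$ to $k$ therefore gives an admissible field. Over this field the layer $I$ has entries in $\cB$, which completes the induction.

It remains to descend from $k_0$ to $C$. At each step we found four invariants that are affine functions of the new layer over $\bar K$, with independent linear parts. Let $\mathcal V$ be the space of affine functions of this layer with coefficients in $K$. It is stable under $\sigma$, and $\sigma$ is $C$-linear. Hence $(k_0\otimes_C\mathcal V)^\sigma=k_0\otimes_C\mathcal V^\sigma$. It follows that $\mathcal V^\sigma$ also contains four functions with independent linear parts, and these generate the new layer over $K$.

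For $R_n$ we must also adjoin the remaining components of the $\alpha_i,\beta_i$. They are generated over $K_2$ by the invariants $\beta_i^{(I)}$ and $\alpha_1^{(1)}\alpha_i^{(I)}$, which we add to $k$ with $D$ acting by zero.

In both cases, $K_n$ is generated over $K_2$ by $2^{n+2}-16$ algebraically independent invariants. Together with the coordinates of $\F^{16}$, they define the required conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
The case $n=1$ was treated in Section \ref{sec:n1}. Let $n\geq2$. We have shown that $\bar K_n=k(E)(y,e,t,z)$ for $S_n$, and $\bar K_n=k(E)(e,t,z)$ for $R_n$. These fields have transcendence degree five and four over $k$, respectively. By Lemma \ref{field}(b), $\bar K_n^\sigma=k^\sigma$, and $k$ has degree at most two over $k^\sigma$. This gives (ii).

For (iii), we equip $\F^{16}$ with the symplectic form of Theorem \ref{thm2}, and $\F^{2^{n+2}-16}$ with the standard one. The eight invariants of Theorem \ref{thm2}, together with the position coordinates of the second factor, are $2^{n+1}$ independent invariants of $\Phi_2\times id$ in involution. We transfer them and the symplectic form to $\Phi_n$ by (i).
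\end{proof}

\section{Conclusions}\label{sec:concl}

We have proved that every member of the hierarchy of \cite{AP} is Liouville integrable, found the exact number of its independent invariants, and shown that $S_1$ and $T_1$ are the only members without an invariant rational symplectic form. Although the dimension grows exponentially with $n$, the generic common level sets of the invariants have dimension at most five.

For $n\leq2$ the Poisson structures and the commuting invariants are explicit. For $n\geq3$ they come from a finite recursion, and we have not written them in closed form. We have also not treated the transfer maps of \cite{Veselov2003}, whose spectral curves have higher genus. It would be interesting to know whether their hierarchies stabilise, and at which order.

\appendix

\section{Proof of Lemma \ref{forms}}\label{appA}

We first fix notation for all the appendices. For $p\in E(k_0)$, let $\cO_p\subset L$ be the local ring and $\pi_p$ a local parameter. Note that $D\pi_p$ is a unit at $p$. Let $\eta$ be a monomial in $y,e$ times a non-zero element of $L$. The form $(D\eta/\eta)\omega_0$ has simple poles with integer residues, and we put
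$$
\eta_p=\eta\,\pi_p^{-\Res_p(D\eta/\eta)\omega_0}.
$$
Then $D\eta_p/\eta_p\in\cO_p$. The function $\sigma(\eta_{\tau p})/\eta_p\in L$ has a regular logarithmic derivative at $p$, so it is a unit of $\cO_p$.

Let $\lambda$ be $A$ or $B$, and let $\delta=\partial/\partial\lambda$ on $k_0$. Then $\delta P=f^j$, where $j=2$ for $A$ and $j=1$ for $B$. We work modulo the differential of the other parameter. Suppose that $2G^\lambda=F-\sigma F$ with $F\in L$. Then $\vartheta=2\sum\mu_i\omega_i+Fd\lambda$ is invariant. The functions $\eta_1=y^2f$ and $\eta_2=e^2/(f-1)$ have logarithmic derivatives $\gamma+c/f$ and $\gamma+\nu/(f-1)$, so
\begin{gather*}
\vartheta=\mu_1\,d\log\eta_1+\mu_2\,d\log\eta_2+\varphi\,\frac{df}{Y}+F\,d\lambda,\\
\varphi=2\mu_0-\mu_1\Bigl(\gamma+\frac cf\Bigr)-\mu_2\Bigl(\gamma+\frac{\nu}{f-1}\Bigr).
\end{gather*}
We claim that there is $\kappa_j\in k_0$ such that
\begin{equation}\label{claim}
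f^{j-1}\varphi=\kappa_jP'\quad\text{at the three roots of }P .
\end{equation}

\emph{The poles of $F$.} Let $\cW_p$ be the $\cO_p$-module with basis $d\pi_p$, $d\log\eta_{1,p}$, $d\log\eta_{2,p}$, $d\lambda$. Expanding $u\in\cO_p$ in powers of $\pi_p$ shows that
\begin{equation}\label{du}
du=u'd\pi_p+u''d\lambda,\qquad u',u''\in\cO_p,\qquad u''(p)=\delta(u(p)).
\end{equation}
Hence $\cW_p$ does not depend on $\pi_p$, and $\sigma\cW_{\tau p}=\cW_p$. We spell out the condition $\vartheta\in\cW_p$ in three cases.
\begin{itemize}
\item If $p\neq O$ and $Y(p)\neq0$, take $\pi_p=f-f(p)$. When $f(p)$ is $0$ or $1$, we have $d\pi_p=df$, and the pole of $\varphi\,df/Y$ cancels that of $\sum\mu_i\,d\log(\eta_i/\eta_{i,p})$. The condition is $F\in\cO_p$.
\item If $p=O$, take $\pi_p=f/Y$. Then $d\pi_p=(D\pi_p)\omega_0-\frac12f^{j+1}Y^{-3}d\lambda$, so $\omega_0\in\cW_p$. Since $\varphi$ is regular and $\eta_{i,p}=\eta_i$, the condition is again $F\in\cO_p$.
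\item If $Y(p)=0$, then $f(p)\neq0,1$, and we take $\pi_p=Y$. From $2YdY=P'df+f^jd\lambda$, the condition is $F-\varphi f^j/(P'Y)\in\cO_p$.
\end{itemize}
In particular, $\vartheta\in\cW_p$ for all but finitely many $p$. Since $\vartheta$ is invariant and all orbits of $\tau$ are infinite, this holds for every $p$. So $F$ has at most simple poles at the three points with $Y=0$, and no other poles. By the Riemann-Roch theorem,
$$
F=F_0+\frac{F_1+F_2f}{Y},\qquad F_0,F_1,F_2\in k_0,
$$
and $(F_1+F_2f)P'=\varphi f^j$ at the roots of $P$. It remains to show that $F_1=0$.

\emph{Comparison of $p_-$ and $p_+=\tau^2p_-$.} At both points take $\pi_p=f$. The coefficient of $d\lambda$ in $\vartheta$, in the basis of $\cW_{p_\pm}$, is then $F$. Put $u_i=\sigma^2(\eta_{i,p_+})/\eta_{i,p_-}$. We compare the coefficients of $d\lambda$ in $\sigma^2\vartheta=\vartheta$ at $p_-$. Using \eqref{du} and the fact that $\sigma^2f$ vanishes at $p_-$, we get
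$$
F(p_-)=F(p_+)+\sum_{i=1}^2\mu_i\,\delta\log u_i(p_-).
$$
We have $\eta_{1,p_\pm}=\eta_1f^{\pm1}$ and $\eta_{2,p_\pm}=\eta_2$, so
$$
u_1=\frac{(f\,\sigma f\,\sigma^2f)^2}{c^4},\qquad u_2=(m\,\sigma m)^2\,\frac{f-1}{\sigma^2f-1}.
$$
At $p_-$, the function $f\sigma s$ takes the value $c$, the function $\sigma w$ has a double zero, and $m$ has a simple pole. Hence $f\,\sigma f\,\sigma^2f=cf(\gamma+\sigma w-\sigma s)$ takes the value $-c^2$, and $m\,\sigma m=1-m\,\sigma w$ takes the value $1$. Thus $u_1(p_-)=u_2(p_-)=1$, and $0=F(p_-)-F(p_+)=2F_1/c$. This proves \eqref{claim}.

\emph{Conclusion.} In case (a), \eqref{claim} holds for $j=1$ and $j=2$. Then $\kappa_1f=\kappa_2$ at three distinct values of $f$, so $\kappa_1=0$.

In case (b), we use \eqref{claim} with $j=1$. If $\mu_2=0$, the polynomials $f\varphi$ and $\kappa_1(fP'-3P)$ have degree at most two and agree at three points, so they are equal. The first has degree at most one, while the coefficient of $f^2$ in the second is $-\kappa_1A$. Hence $\kappa_1=0$. If $\mu_1=0$, the same argument applies to $(f-1)\varphi$ and $\kappa_1((f-1)P'-3P)$, where the coefficient of $f^2$ is $-\kappa_1(A+12)$.

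In every case, the polynomial $f(f-1)\varphi$ has degree at most two and three roots. So $\varphi=0$, and all the $\mu_i$ vanish. \qed

\section{Proof of Lemma \ref{ring}}\label{appB}

Put $z_O=\sigma z$ and $z_p=z$ for $p\neq O$, and let
$$
\cB_p=(\cO_p\otimes_{k_0}k)[e_p,e_p^{-1},t,z_p]\subset\cB .
$$
The function $\sigma s$ has simple poles at $p_-$ and $O$, and no other poles. Hence $\sigma z_{\tau p}-z_p\in\cO_p$ for every $p$. Indeed, this difference is $0$ for $p=O$, it is $\sigma s+\sigma^2s=\gamma+\sigma w$ for $p=p_-$, and it is $\sigma s$ otherwise. It follows that $\sigma\cB_{\tau p}=\cB_p$. Also $D\cB_p\subseteq\cB_p$, because $Dz_p$ is a constant minus $f$ for $p\neq O$, and a constant minus $\sigma f$ for $p=O$. Since $D\pi_p$ is a unit, $D$ raises the order of a pole by exactly one. So $D$ is injective on $\cB/\cB_p$.

We claim that taking polar parts gives an exact sequence
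\begin{equation}\label{exact}
0\longrightarrow k[t]\longrightarrow\cB\longrightarrow\mathcal P:=\bigoplus_{p}\cB/\cB_p\longrightarrow0 .
\end{equation}
By $k[t]$-linearity and the grading by powers of $e$, it suffices to consider the spaces $e^jL[z]$. We filter them by the degree in $z$. On each graded piece, the kernel and cokernel of the map are $H^0$ and $H^1$ of the line bundle $\cO_E(j(q-O))$. For $j\neq0$, this bundle is non-trivial of degree zero by Lemma \ref{points}. Both groups then vanish, and the map is bijective.

For $j=0$, the kernel on each graded piece consists of the constants, and the cokernel is spanned by a simple pole at $O$. The element
$$
z^{i+1}=z_O^{i+1}-(i+1)(\sigma s)z_O^{i}+\text{lower powers of }z_O
$$
has a pole only at $O$, and its polar part spans this cokernel in degree $i$. Surjectivity follows by induction on the degree. Now suppose that an element of degree $i+1\geq1$ has no poles. Its leading coefficient is then a non-zero constant, and its next coefficient is a function on $E$ with a single simple pole. No such function exists, so the kernel is $k_0$. This proves \eqref{exact}.

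The automorphism $\sigma$ permutes the summands of $\mathcal P$ with infinite orbits. Hence $\sigma-1$ is injective on $\mathcal P$, and its cokernel is the direct sum of one copy of $\cB/\cB_p$ for each orbit. In particular, $D$ is injective on this cokernel.

(a) An invariant has zero polar part, so it lies in $k[t]$. It is fixed by $\sigma^2$, which acts by $t\mapsto t+2$, so it lies in $k^\sigma$.

(b) The class of $DG$ in $\mathcal P/(\sigma-1)\mathcal P$ vanishes, and hence so does that of $G$. By \eqref{exact}, $G\in(\sigma-1)\cB+k[t]$. Finally, $\sigma-1$ maps $k[t]$ onto itself. Indeed, it acts as $u(t)\mapsto u(t+1)-u(t)$ on polynomials with invariant coefficients, and as $u(t)\mapsto-u(t+1)-u(t)$ on polynomials with anti-invariant coefficients.

(c) The derivations $\partial_t$ and $\partial_z$ commute with $\sigma$ and annihilate $G$. So $\partial_tF$ and $\partial_zF$ are invariants, and they lie in $k^\sigma$ by (a). \qed

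\section{Proof of Lemma \ref{field}}\label{appC}

The statement does not involve $D$, so we may assume that $D$ vanishes on $k$. We expand elements of $N$ as iterated Laurent series in $y$ and $e$ over $k(E)$. The automorphism $\sigma$ acts on these series term by term.

(a) Suppose that $G=(\sigma-1)F$ with $G\in L\otimes k^\sigma$ and $F\in N$. Replacing $F$ by its constant term, we may assume that $F\in k(E)$. If $k\neq k^\sigma$, then $k(E)=k^\sigma(E)\oplus\epsilon\, k^\sigma(E)$ for an anti-invariant $\epsilon\in k$, and we may replace $F$ by its first component. Every pole of $F$ is a $k_0$-point, since the last pole of $F$ along an orbit of $\tau$ is a pole of $G$. Thus
\begin{equation}\label{reduce}
G\in(\sigma-1)(L\otimes k^\sigma).
\end{equation}
Expanding in a basis of $k^\sigma$ over $k_0$ reduces (a) to Lemma \ref{forms}.

(b) The invariants of $k(E)$ lie in $k^\sigma$, because $\tau^2$ has infinite order. Each term $uy^ie^j$ of an invariant of $N$ is invariant. If $u\neq0$, the logarithmic derivative $Du/u+is+j\ell$ is then a constant. Taking residues, the divisor of $u$ is $i(p_+-O)-j(q-O)$, so $i=j=0$ by Lemma \ref{points}. Hence $N^\sigma=k^\sigma$.

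The last step is the standard argument for sum extensions, cf.\ \cite{Karr}. Write an invariant of $N(t,z)$ as a quotient of coprime polynomials in $t,z$, with monic denominator for some monomial order. Since $\sigma$ preserves leading monomials, both polynomials are invariant. If one of them has positive degree, differentiating in $t$ and $z$ produces an invariant $\mu t+\mu'z+F$ of degree one. Here $\mu,\mu'\in N^\sigma=k^\sigma$, and $\mu+\mu'\sigma s=F-\sigma F$. By \eqref{reduce}, we may take $F\in L\otimes k^\sigma$. This contradicts Lemma \ref{ring}(a). \qed

\begin{thebibliography}{99}

\bibitem{AKRP} P. Adamopoulou, S. Konstantinou-Rizos and G. Papamikos, Integrable extensions of the Adler map via Grassmann algebras, \emph{Theor. Math. Phys.} 207 (2021) 553.

\bibitem{AP} P. Adamopoulou and G. Papamikos, Entwining Yang--Baxter maps over Grassmann algebras, \emph{Physica D} 472 (2025) 134469. We refer to the version arXiv:2311.18673.

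\bibitem{AY} V. E. Adler and R. I. Yamilov, Explicit auto-transformations of integrable chains, \emph{J. Phys. A} 27 (1994) 477.

\bibitem{AB} C. E. Arreche and M. W. Babbitt, Panorbital residues and elliptic summability, arXiv:2508.18247.

\bibitem{Brion} M. Brion, Anti-affine algebraic groups, \emph{J. Algebra} 321 (2009) 934.

\bibitem{DHRS} T. Dreyfus, C. Hardouin, J. Roques and M. F. Singer, On the nature of the generating series of walks in the quarter plane, \emph{Invent. Math.} 213 (2018) 139.

\bibitem{Drinfeld} V. G. Drinfeld, On some unsolved problems in quantum group theory, \emph{Lecture Notes in Math.} 1510 (1992) 1.

\bibitem{GKRM} G. G. Grahovski, S. Konstantinou-Rizos and A. V. Mikhailov, Grassmann extensions of Yang--Baxter maps, \emph{J. Phys. A} 49 (2016) 145202.

\bibitem{HH} J. W. E. Harrow and A. N. W. Hone, Casting more light in the shadows: dual Somos-5 sequences, arXiv:2409.00406.

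\bibitem{Hone} A. N. W. Hone, Casting light on shadow Somos sequences, arXiv:2111.10905.

\bibitem{Karr} M. Karr, Summation in finite terms, \emph{J. ACM} 28 (1981) 305.

\bibitem{KRN} S. Konstantinou-Rizos and A. A. Nikitina, Yang--Baxter maps of KdV, NLS and DNLS type on division rings, arXiv:2401.16485.

\bibitem{KRP2019} S. Konstantinou-Rizos and G. Papamikos, Entwining Yang--Baxter maps related to NLS type equations, \emph{J. Phys. A} 52 (2019) 485201.

\bibitem{KP2011} T. E. Kouloukas and V. G. Papageorgiou, Entwining Yang--Baxter maps and integrable lattices, \emph{Banach Center Publ.} 93 (2011) 163.

\bibitem{Manin} Yu. I. Manin, Rational points of algebraic curves over function fields, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 27 (1963) 1395.

\bibitem{SS} R. Sch\"afke and M. F. Singer, Consistent systems of linear differential and difference equations, arXiv:1605.02616.

\bibitem{Silverman} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

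\bibitem{Veselov1991} A. P. Veselov, Integrable maps, \emph{Russian Math. Surveys} 46:5 (1991) 1.

\bibitem{Veselov2003} A. P. Veselov, Yang--Baxter maps and integrable dynamics, \emph{Phys. Lett. A} 314 (2003) 214.

\end{thebibliography}

\end{document}
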